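\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Sph{{\mathbb S}^{N-1}}
\def\SNO{\omega_{N-1}}
\def\eps{\varepsilon}

\title[Best constants by integration along rays]{Best constants in higher order
critical Sobolev embeddings by integration along rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46E35, Secondary 35A23}

\begin{document}

\begin{abstract}
We give a short proof of the inequality of Shafrir and Spector
\[
\|u\|_{L^\infty}\le c_k\int_{\R^N}|\nabla^k(-\Delta)^{(N-k)/2}u|,
\qquad u\in C_c^\infty(\R^N),
\]
and of the optimality of their constant $c_k$. The inequality comes from a change
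of variable in an integral along a ray, followed by the triangle inequality. The
proof of optimality does not depend on the parity of $N-k$, so it also covers the
odd case, which they left open. The same argument, combined with D.~Adams' estimate
for Riesz potentials, gives their sharp exponential inequalities.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $N\ge2$ and $mp=N$, with $m$ a positive integer. Functions in $W^{m,p}(\R^N)$
are bounded if $p=1$, while for $p>1$ boundedness gives way to local exponential
integrability. This note is about the best constants in these two embeddings.

Consider first $p=1$. We write $\nabla^ku$ for the tensor of all $N^k$ partial
derivatives of order $k$, and $|\nabla^ku|$ for its Euclidean norm. Shafrir
\cite{Sh} found the best constant in $\|u\|_{L^\infty}\le c\|\nabla^Nu\|_{L^1}$;
dimensions one and two had been settled by Humbert and Nazaret (see the account in
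\cite{Sh}). Shafrir and Spector \cite{SS} then considered the operators
\[
L_{m,k}:=\nabla^k(-\Delta)^{(m-k)/2},\qquad k,m\in\mathbb N,\quad 1\le k\le m\le N.
\]
Their constants are built from the numbers
\begin{equation}\label{eq:ell}
\ell_N^k:=\big|\nabla^k\log|x|\big|^2,\qquad
\lambda_N^{s,k}:=\big|\nabla^k|x|^s\big|^2,\qquad\text{evaluated at }|x|=1,
\end{equation}
and from the normalization of the Riesz potential of order $a\in(0,N)$,
\[
I_af(x):=\frac1{\gamma(a)}\int_{\R^N}\frac{f(y)}{|x-y|^{N-a}}\,dy,\qquad
\gamma(a):=\frac{\pi^{N/2}2^a\,\Gamma(\frac a2)}{\Gamma(\frac{N-a}2)}.
\]
Morii, Sato and Sawano \cite{MSS} expressed the numbers \eqref{eq:ell} as finite
sums, but the definition is all we shall use. With $\SNO$ the area of the unit
sphere $\Sph$, put
\begin{equation}\label{eq:K}
K_{m,k}:=\begin{cases}
\gamma(m-k)\sqrt{\lambda_N^{k-m,k}} & \text{if } k<m,\\[3pt]
\SNO\sqrt{\ell_N^m} & \text{if } k=m.
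\end{cases}
\end{equation}
Our main purpose is to give a simple proof of the following result.

\begin{theorem}\label{thm:main}
Let $k\in\{1,\dots,N\}$ and $c_k:=1/K_{N,k}$. Every $u\in C_c^\infty(\R^N)$
satisfies
\begin{equation}\label{eq:main}
\sup_{x\in\R^N}|u(x)|\le c_k\int_{\R^N}|\nabla^k(-\Delta)^{(N-k)/2}u|\,dx,
\end{equation}
and this is false for any constant smaller than $c_k$.
\end{theorem}

For $k=N$ this is the sharp inequality of \cite{Sh}. For $k<N$ it is
\cite[Theorem~1.1]{SS}, except that optimality is proved there only for even $N-k$.
The odd case is Open Question~1 of \cite{SS}, and we have not found it answered
elsewhere. For $L^\infty$ estimates involving much more general operators, without
best constants, see Rai\c{t}\u{a} \cite{Ra} and Stolyarov \cite{Sto}.

Now let $p>1$ and $p'=p/(p-1)$. The sharp exponential inequality is due to Moser
\cite{Mo} for $m=1$. Adams \cite{Ad} extended it to higher order, with
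$(-\Delta)^{m/2}u$ or $\nabla(-\Delta)^{(m-1)/2}u$ in the role of the gradient, by
means of the following estimate \cite[Theorem~2]{Ad}.

\begin{theorem}[D.~Adams]\label{thm:adams}
Let $0<m<N$ and $p=N/m$. There is a constant $A=A(N,p)$ such that, whenever
$|\Omega|<\infty$ and $f$ is supported in $\Omega$ with $\|f\|_{L^p}\le1$,
\[
\int_\Omega\exp\Big(\frac N{\SNO}\,|\gamma(m)I_mf|^{p'}\Big)\,dx\le A|\Omega|.
\]
\end{theorem}

Theorem~\ref{thm:adams} plays no part in the proof of Theorem~\ref{thm:main}. We
quote it, as \cite{SS} does, only to obtain the second family of inequalities.

\begin{theorem}\label{thm:exp}
Let $1\le k\le m<N$ with $m-k$ even, let $p=N/m$, and let $\Omega\subset\R^N$ be a
nonempty open set of finite measure. Set $\beta_0:=N\SNO^{-1}K_{m,k}^{p'}$. Then
\begin{equation}\label{eq:exp}
\int_\Omega e^{\beta_0|u|^{p'}}dx\le A|\Omega|
\quad\text{for all }u\in W_0^{m,p}(\Omega)\text{ with }\|L_{m,k}u\|_{L^p}\le1.
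\end{equation}
If $\beta_0$ is replaced by a larger number, the integrals are unbounded, even over
those $u$ that belong to $C_c^\infty(\Omega)$.
\end{theorem}

The cases $k=m$ and $k<m$ are Theorems~1.3 and~1.4 of \cite{SS}, respectively.

The method of \cite{Sh,SS}, on which the later work \cite{RS} also relies, is to
show that $\log|x|$ and $|x|^{k-m}$ solve weighted elliptic equations of order $2k$.
The constants in these equations are identified by testing against cut-off
functions, and for $\log|x|$ one also needs Schwartz's theorem on distributions
supported at a point. This gives a representation formula, to which the
Cauchy--Schwarz inequality is applied. Optimality is then checked on truncated
logarithms, using a formula for $(-\Delta)^{(m-k)/2}\log|x|$.

None of these steps is needed here. We observe instead that, if $v$ is radial and
$a>0$, then
\[
x\longmapsto\int_0^\infty v(tx)\,t^{a-1}\,dt
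\]
is a multiple of $|x|^{-a}$. For $v=(-\Delta)^{a/2}u$ the multiple is
$\gamma(a)u(0)/\SNO$. Differentiating $k$ times at a unit vector produces the sharp
constant, directly from its definition \eqref{eq:ell}. For optimality we add up
dilates of one bump function. These functions interact well with $L_{m,k}$ whether
or not it is a local operator, which is why the parity of $N-k$ does not matter.

The ingredients have precedents. Averaging over rotations is used in
\cite[Section~3.2]{Sh}, there to exclude extremal functions. Integration along rays
is the classical proof of $|u|\le cI_1|\nabla u|$ \cite[Chapter~V, \S2]{St}, and our
identity for $k=m$ is a differentiated form of Frullani's integral. Our test
functions are a version of the truncated logarithms of \cite{Mo,Sh,SS}, assembled
from dilates as in Calder\'on's reproducing formula.

Section~\ref{sec:prelim} contains standard facts about $L_{m,k}$ and the test
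functions. Section~\ref{sec:identity} proves the identity along rays and the
potential estimate that follows from it. Theorems~\ref{thm:main} and~\ref{thm:exp}
are deduced in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Fix $1\le k\le m\le N$ and a unit vector $e$. We abbreviate $a=m-k$, $L=L_{m,k}$ and
$K=K_{m,k}$, and write $B_r$ for the ball of radius $r$ about the origin.

The operator $(-\Delta)^{a/2}$ is the Fourier multiplier with symbol
$(2\pi|\xi|)^a$, so $L$ commutes with translations. The symbol is radial and
homogeneous, and $O(N)$ acts isometrically on tensors. Hence, for
$u\in C_c^\infty(\R^N)$, $R\in O(N)$ and $t>0$,
\begin{equation}\label{eq:inv}
|L(u\circ R)(x)|=|(Lu)(Rx)|,\qquad L\big(u(t\,\cdot)\big)(x)=t^m(Lu)(tx).
\end{equation}
By Fubini's theorem on the Fourier side, $L$ may be moved under an integral over
$R\in O(N)$, or over $t$ in a compact subinterval of $(0,\infty)$. The isometric
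action of $O(N)$ also shows that \eqref{eq:ell} does not depend on the unit vector
$x$. Moreover $K>0$, since the $k$th derivatives of $\log r$ and of $r^{-a}$
($a>0$) do not vanish.

\begin{lemma}\label{lem:standard}
Let $u\in C_c^\infty(\R^N)$ and $v=(-\Delta)^{a/2}u$. Then $v$ is smooth and
\begin{equation}\label{eq:decay}
|\nabla^jv(x)|\le C_{j,u}\,(1+|x|)^{-N-a-j}\qquad\text{for all }j\ge0.
\end{equation}
If $a>0$, then $u=I_av$ everywhere.
\end{lemma}

\begin{proof}
Recall that $(I_bg)^\wedge=(2\pi|\xi|)^{-b}\widehat g$ in the sense of distributions
for $0<b<N$ and Schwartz functions $g$ \cite[Chapter~V, \S1]{St}. This extends to
$g\in L^1$ by density, because $|x|^{b-N}$ and $|\xi|^{-b}$ lie in $L^1+L^\infty$.

For even $a$ we have $v\in C_c^\infty$. For odd $a$ we have
$v=(-\Delta)^{(a+1)/2}I_1u$, which is smooth, and for large $|x|$ we get
\eqref{eq:decay} by letting all $a+1+j$ derivatives fall on the kernel
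$|x-y|^{1-N}$. If $a>0$, then $v\in L^1\cap L^\infty$, so $I_av$ is continuous, and
it has the same Fourier transform as $u$.
\end{proof}

For the test functions, fix a radial $\phi\in C_c^\infty(B_1)$ with $\phi=1$ on
$B_{1/2}$. For $0<\eps<1$ define
\begin{equation}\label{eq:test}
u_\eps(x):=\int_1^{1/\eps}\phi(tx)\,\frac{dt}t .
\end{equation}
Then $u_\eps\in C_c^\infty(B_1)$ is radial, and $u_\eps=\log(1/\eps)$ on
$B_{\eps/2}$.

\begin{proposition}\label{prop:test}
Let $p=N/m\ge1$. As $\eps\to0$,
\[
\|Lu_\eps\|_{L^p(\R^N)}
=\Big|\int_0^\infty (L\phi)(te)\,t^{m-1}dt\Big|\,
\Big(\SNO\log\frac1\eps\Big)^{1/p}+O(1).
\]
\end{proposition}

\begin{proof}
Let $G(r):=\int_0^r(L\phi)(te)\,t^{m-1}dt$. By \eqref{eq:inv}, the function
$|Lu_\eps|$ is radial and $r^m(Lu_\eps)(re)=G(r/\eps)-G(r)$. Since $mp=N$, polar
coordinates give
\[
\|Lu_\eps\|_{L^p(\R^N)}=\SNO^{1/p}\,\|G(\cdot/\eps)-G\|_{L^p(dr/r)} .
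\]
Write $G=G(\infty)\chi_{(1,\infty)}+E$. By \eqref{eq:decay}, $E(r)$ is $O(r^m)$ at
the origin and $O(r^{-N})$ at infinity, so $E\in L^p(dr/r)$. Now
\[
G(\cdot/\eps)-G=G(\infty)\chi_{(\eps,1]}+E(\cdot/\eps)-E .
\]
In $L^p(dr/r)$ the first term has norm $|G(\infty)|(\log\frac1\eps)^{1/p}$, and the
norms of the other two do not depend on $\eps$.
\end{proof}

\section{An Identity along Rays and a Potential Estimate}\label{sec:identity}

Both the inequalities and their optimality rest on the following identity.

\begin{theorem}\label{thm:ray}
If $u\in C_c^\infty(\R^N)$ is radial, then
\begin{equation}\label{eq:ray}
\SNO\Big|\int_0^\infty (Lu)(te)\,t^{m-1}dt\Big|=K\,|u(0)| .
\end{equation}
\end{theorem}

We first draw the consequence for general functions. For $m<N$ it recovers
Corollaries~3.1 and~3.2 of \cite{SS}.

\begin{corollary}\label{cor:pointwise}
For all $u\in C_c^\infty(\R^N)$ and $x\in\R^N$,
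\begin{equation}\label{eq:pointwise}
K\,|u(x)|\le\int_{\R^N}\frac{|Lu(y)|}{|x-y|^{N-m}}\,dy .
\end{equation}
\end{corollary}

\begin{proof}
By translation we may take $x=0$. Let $\bar u:=\int_{O(N)}u\circ R\,dR$, where $dR$
is the Haar probability measure. Then $\bar u\in C_c^\infty(\R^N)$ is radial and
$\bar u(0)=u(0)$. By the triangle inequality and \eqref{eq:inv},
\[
|(L\bar u)(te)|\le\int_{O(N)}|(Lu)(tRe)|\,dR
=\frac1{\SNO}\int_{\Sph}|(Lu)(t\theta)|\,d\theta .
\]
Applying \eqref{eq:ray} to $\bar u$, we obtain
\[
K|u(0)|\le\int_0^\infty\!\!\int_{\Sph}|(Lu)(t\theta)|\,t^{m-1}\,d\theta\,dt
=\int_{\R^N}\frac{|Lu(y)|}{|y|^{N-m}}\,dy.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ray}]
Suppose first that $a>0$. The function $v=(-\Delta)^{a/2}u$ is radial. For $x\ne0$,
the substitution $s=t|x|$ and the formula $u(0)=I_av(0)$ give
\[
\int_0^\infty v(tx)\,t^{a-1}dt=|x|^{-a}\int_0^\infty v(se)\,s^{a-1}ds
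=\frac{\gamma(a)}{\SNO}\,u(0)\,|x|^{-a}.
\]
Differentiate $k$ times in $x$. This can be done under the integral sign by
\eqref{eq:decay}, and each derivative brings out a factor $t$. Thus
\[
\int_0^\infty (Lu)(tx)\,t^{m-1}dt=\frac{\gamma(a)}{\SNO}\,u(0)\,\nabla^k|x|^{-a}.
\]

Suppose next that $a=0$. Since $u$ is radial,
$(\nabla u)(tx)=\frac x{|x|^2}\frac d{dt}u(tx)$, and therefore
\[
\int_0^\infty(\nabla u)(tx)\,dt=-u(0)\frac x{|x|^2}=-u(0)\,\nabla\log|x| .
\]
Differentiating $m-1$ times in $x$ gives
\[
\int_0^\infty (Lu)(tx)\,t^{m-1}dt=-u(0)\,\nabla^m\log|x| .
\]

In either case, set $x=e$ and take norms. By \eqref{eq:ell} and \eqref{eq:K}, the
result is \eqref{eq:ray}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Since $\phi(0)=1$, Proposition~\ref{prop:test} and Theorem~\ref{thm:ray} show that,
for $p=N/m$,
\begin{equation}\label{eq:norm}
\|Lu_\eps\|_{L^p}=\frac K{\SNO}\Big(\SNO\log\frac1\eps\Big)^{1/p}+O(1).
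\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m=N$. Then \eqref{eq:pointwise} is exactly \eqref{eq:main}. By
\eqref{eq:norm} with $p=1$,
\[
\frac{u_\eps(0)}{\|Lu_\eps\|_{L^1}}=\frac{\log(1/\eps)}{K\log(1/\eps)+O(1)}
\longrightarrow\frac1K=c_k\qquad\text{as }\eps\to0,
\]
so no smaller constant is possible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $u\in C_c^\infty(\Omega)$ with $\|Lu\|_{L^p}\le1$. As $m-k$ is even, $L$ is a
differential operator and $f=|Lu|$ is supported in $\Omega$.
Corollary~\ref{cor:pointwise} says that $K|u|\le\gamma(m)I_mf$, so \eqref{eq:exp}
follows from Theorem~\ref{thm:adams}. For a general $u\in W_0^{m,p}(\Omega)$ with
$\|Lu\|_{L^p}\le1$, choose $w_j\in C_c^\infty(\Omega)$ converging to $u$ in $W^{m,p}$
and almost everywhere. Apply the smooth case to $w_j/\max\{1,\|Lw_j\|_{L^p}\}$ and
use Fatou's lemma.

For optimality, note that $\|Lu\|_{L^p}$ is invariant under translations and
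dilations, so we may assume $B_1\subset\Omega$. Let
$w_\eps:=u_\eps/\|Lu_\eps\|_{L^p}$. By \eqref{eq:norm}, on $B_{\eps/2}$ we have
\[
|w_\eps|^{p'}=\big(\SNO K^{-p'}+o(1)\big)\log\frac1\eps
=\Big(\frac N{\beta_0}+o(1)\Big)\log\frac1\eps .
\]
Hence, for $\beta>\beta_0$,
\[
\int_\Omega e^{\beta|w_\eps|^{p'}}dx\ge|B_{1/2}|\,\eps^{N(1-\beta/\beta_0)+o(1)}
\longrightarrow\infty\qquad\text{as }\eps\to0.\qedhere
\]
\end{proof}

\begin{remark}
No inner product of tensors was used. Theorems~\ref{thm:main} and~\ref{thm:exp}
therefore hold, with the same proofs and with optimal constants, for any
$O(N)$-invariant norm on tensors, provided that \eqref{eq:ell} is computed in that
norm.
\end{remark}

\end{document}
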